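\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\IP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\I}{\mathbb I}
\newcommand{\PP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\GG}{\mathcal G}
\newcommand{\VV}{\mathcal V}
\newcommand{\fp}{\mathfrak p}
\newcommand{\e}{\epsilon}
\newcommand{\eee}{\mathrm e}
\newcommand{\ep}{\mathrm{ep}}
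\newcommand{\htop}{h_{\mathrm{Top}}(\varphi)}
\newcommand{\hb}{\overline h_\varphi}

\begin{document}
\title{A Short Proof of the Fluctuation Theorem for Chaotic Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent\textbf{Abstract.}
We give a short proof of the Fluctuation Theorem of Cuneo, Jak\v si\'c, Pillet
and Shirikyan for periodic orbits and weak Gibbs measures. It covers all
asymptotically additive potentials, non-invertible maps and the phase transition
regime. The large deviation lower bound is obtained at every invariant measure
directly, by sampling orbit segments independently from that measure and gluing
them together. The weak law of large numbers and elementary inequalities for
Shannon entropy take the place of the ergodic theorem, the Brin--Katok formula,
the ergodic decomposition and the entropy density of ergodic measures. Upper
semicontinuity of the entropy is not needed.}

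\tableofcontents
\setcounter{section}{-1}
\setlength{\parskip}{4pt}

\section{Introduction}

The subject of this note is the Fluctuation Theorem (FT) for a continuous map
$\varphi$ of a compact metric space~$M$. The FT is a Large Deviation Principle
(LDP) for entropy production, and its rate function has a symmetry known as the
Fluctuation Relation (FR). It was proved by Gallavotti and Cohen~\cite{GC95} for
Anosov diffeomorphisms, and by Maes and Verbitskiy~\cite{MV03} for expansive
homeomorphisms with specification and regular potentials. Cuneo, Jak\v si\'c,
Pillet and Shirikyan~\cite{CJPS17} removed the regularity assumption, thereby
allowing phase transitions; see also Chapter~4 of their monograph~\cite{CJPS26}.
Our aim is to prove their result by simpler means.

We first recall it in its most familiar setting. Let $\varphi$ be an expansive
homeomorphism with Bowen's specification property, and let $\theta$ be a
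continuous involution of~$M$ with $\theta\circ\varphi\circ\theta=\varphi^{-1}$.
For $G\in C(M)$ put
\[
S_nG=\sum_{i=0}^{n-1}G\circ\varphi^i,\qquad \sigma=G-G\circ\theta,\qquad
\mu_n^x=\frac1n\sum_{i=0}^{n-1}\delta_{\varphi^i(x)}.
\]
Let $\IP_n$ be the probability measure on $M_n=\{x:\varphi^n(x)=x\}$ with weights
proportional to $\eee^{S_nG(x)}$. We write $\PP(M)$ for the Borel probability
measures on~$M$ with the weak topology, and $\langle V,\Q\rangle=\int V\,\mathrm d\Q$.

\begin{thmA}
The following hold for every $G\in C(M)$.
\begin{description}
\item[Large deviations.] Under $\IP_n$, the empirical measures $\mu_n^x$ obey the
LDP with a convex rate function $\I:\PP(M)\to[0,+\infty]$.
\item[Fluctuation theorem.] Under $\IP_n$, the averages $n^{-1}S_n\sigma$ obey the
LDP with the rate function $I(s)=\inf\{\I(\Q):\langle\sigma,\Q\rangle=s\}$.
\item[Fluctuation relations.] For all $\Q\in\PP(M)$ and $s\in\R$,
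\[
\I(\Q\circ\theta)=\I(\Q)+\langle\sigma,\Q\rangle,\qquad I(-s)=I(s)+s.
\]
\end{description}
\end{thmA}

\begin{thmB}
The same assertions hold, with the same rate functions, under any weak Gibbs
measure for~$G$.
\end{thmB}

We prove these theorems in the full generality of~\cite{CJPS17}. The potential may
be an asymptotically additive sequence, $\varphi$ need not be expansive, injective
or surjective, and $\theta$ may commute with~$\varphi$ instead of reversing it.
Our Theorems~\ref{t:per} and~\ref{t:FT} contain Theorems~3.1 and~3.9 of that paper,
Theorem~\ref{t:gibbs} contains its Theorems~4.5 and~4.7, and Theorem~\ref{t:main}
contains its Theorem~5.2.

The difficulty lies in the lower bound of the LDP at an invariant measure~$\Q$
which is not ergodic. One must produce about $\eee^{nh_\varphi(\Q)}$ separated
orbits with empirical measure close to~$\Q$, although $\Q$-typical orbits do not
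have this property. We proceed as follows. Draw independent points with law~$\Q$,
round their orbit segments of a fixed length~$k$ to a finite separated set, and
glue the rounded segments by specification. The expectation of~$\mu_k^x$ is
exactly~$\Q$, by invariance alone, so the glued orbit has empirical measure close
to~$\Q$ with high probability. Each rounded segment carries Shannon entropy at
least~$kh_\varphi(\Q)$, up to a small relative error, and these entropies add up.
Hence there are enough such orbits. The complete argument is
Section~\ref{s:count}.

\begin{remark}[Earlier proofs]
The proof in~\cite{CJPS17} follows a two-stage scheme going back to F\"ollmer and
Orey~\cite{FO88}. Ergodic measures are handled by Birkhoff's theorem and the
Brin--Katok formula~\cite{BK83}. The other measures are reached through the
entropy density theorem of Eizenberg, Kifer and Weiss~\cite{EKW94}, whose proof
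involves the ergodic decomposition and a gluing construction.

The shortest route we know in the literature combines Cuneo's reduction to
additive potentials~\cite{Cun20} with the additive results of Comman~\cite{Com09}
or Pfister and Sullivan~\cite{PS18}, the latter being deduced from~\cite{PS05}.
These also pass through entropy density. Young's method~\cite{You90}, used
in~\cite{FLP08,VZ15}, does not. It approximates $\Q$ by a finite mixture of
ergodic measures, using the ergodic decomposition of entropy, applies Birkhoff's
theorem and Katok's entropy formula~\cite{Kat80} to each component, and then
glues. For subshifts there is a further approach, based on Ruelle--Lanford
functions~\cite[Appendix~A.3]{CJPS19}.

Of all these ingredients we keep only the gluing. Our lower bound starts from the
definition of the Kolmogorov--Sinai entropy, and the only limit theorem it uses is
the weak law of large numbers for bounded independent variables. The upper bound is
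the usual one, and rests on the classical variational principle.
\end{remark}

\begin{remark}[Sources of the ideas]
The counting statement, Proposition~\ref{p:count}, is known in essence; see for
instance~\cite[Section~3.2]{FLP08}, where it is proved by Young's method. What we
have not found elsewhere is the proof given here, although its ingredients are
classical. Products of independent blocks are a standard device for lattice
systems~\cite{Isr79}. Lemma~\ref{l:round} is a Fano-type inequality of the kind
used in rate distortion theory (compare~\cite{LT18,VV17}), and the passage to
compact subsets of the cells of a partition comes from Misiurewicz's proof of the
variational principle~\cite[Theorem~8.6]{Wal82}. Lemma~\ref{l:add} is Cuneo's
theorem~\cite{Cun20}; we include his argument, written as a series. The derivation
of the FR from the formula for~$\I$ is that of~\cite{CJPS17}. Semicontinuous
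envelopes appear as rate functions in, for example, \cite{CRT19,LS24}.
\end{remark}

Section~\ref{s:prelim} lists the hypotheses and the textbook facts that we use.
The general forms of Theorems~A and~B are stated in Sections~\ref{s:per}
and~\ref{s:gibbs}. Both follow from a single LDP, which is proved in
Section~\ref{s:ldp}.

\section{Preliminaries}\label{s:prelim}

\subsection{Dynamical systems with specification}

From now on $(M,d)$ is a compact metric space and $\varphi:M\to M$ is any
continuous map. The invariant measures form a non-empty compact convex set
$\PP_\varphi(M)\subset\PP(M)$. Let
$d_n(x,y)=\max_{0\le i<n}d(\varphi^i(x),\varphi^i(y))$, and let $B_n(x,\e)$ be
the open $d_n$-ball. A set is \emph{$(\e,n)$-separated} if its points are at mutual
$d_n$-distance at least~$\e$. Such a set is finite. If it is maximal among the
$(\e,n)$-separated subsets of some $X\subset M$, the balls $B_n(x,\e)$ centered at
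its points cover~$X$.

We call a quantity $a(n,\delta)\ge0$ \emph{negligible} if
$\lim_{\delta\downarrow0}\limsup_{n\to\infty}n^{-1}a(n,\delta)=0$. The two
specification properties of~\cite{CJPS17} are as follows.
\begin{description}
\item[(S)] {\itshape For each $\e>0$ there is an integer $N(\e)\ge1$ with the following
property. Given finitely many finite intervals $\Lambda_j\subset\Z_+$ at mutual
distance at least $N(\e)$, and points $z_j\in M$, some $y\in M$ satisfies
$d(\varphi^i(y),\varphi^i(z_j))<\e$ for all $j$ and all $i\in\Lambda_j$.}
\item[(WPS)] {\itshape There are negligible integers $0\le m_\delta(n)<n$ such that,
for each $\delta>0$ and $n\ge n_0(\delta)$, every ball $B_{n-m_\delta(n)}(x,\delta)$
meets~$M_n$.}
\end{description}
Bowen's specification is (S) with the extra requirement $y\in M_{L+N(\e)}$, where
$L$ is the diameter of $\bigcup_j\Lambda_j$. Applied to a single interval, it
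gives (WPS) with $m_\delta(n)=N(\delta)$.

The weak topology of $\PP(M)$ is induced by the metric
\[
\rho(\Q,\Q')=\sup\bigl\{|\langle f,\Q\rangle-\langle f,\Q'\rangle|:
f:M\to[0,1]\text{ is $1$-Lipschitz}\bigr\}.
\]
If $J\subset\{0,\dots,n-1\}$ is non-empty and $d(\varphi^i(y),u_i)\le\e$ for
$i\in J$, then
\begin{equation}\label{e:match}
\rho\Bigl(\mu_n^y,\frac1{|J|}\sum_{i\in J}\delta_{u_i}\Bigr)\le\e+1-\frac{|J|}n.
\end{equation}
Indeed, restricting the average of $f(\varphi^i(y))$ to $i\in J$ changes it by at
most $1-|J|/n$, and moving the points changes it by at most~$\e$.

\subsection{Asymptotic additivity}

For a sequence $\GG=\{G_n\}$ of bounded Borel functions and $V\in C(M)$, set
\[
\Delta(V)=\limsup_{n\to\infty}n^{-1}\|G_n-S_nV\|_\infty.
\]
The sequence is \emph{asymptotically additive}, written $\GG\in\cA(M)$, if
$\inf_V\Delta(V)=0$.

\begin{lemma}[Cuneo]\label{l:add}
If $\GG\in\cA(M)$, then $\|G_n-S_nG\|_\infty=o(n)$ for some $G\in C(M)$.
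\end{lemma}

\begin{proof}
Choose $U_k\in C(M)$ with $\Delta(U_k)<2^{-k}$, and let $D_k=U_{k+1}-U_k$. Then
$\limsup_nn^{-1}\|S_nD_k\|_\infty<2^{1-k}$, so some average
$A_k=n_k^{-1}S_{n_k}D_k$ has norm less than $2^{1-k}$. For each~$i$, the sums
$S_n(D_k\circ\varphi^i-D_k)$ are bounded uniformly in~$n$, and hence so are the
sums $S_n(A_k-D_k)$. For every~$j$, the continuous function
\[
G=U_1+\sum_{k\ge1}A_k=U_j+\sum_{k<j}(A_k-D_k)+\sum_{k\ge j}A_k
\]
therefore satisfies $\Delta(G)\le2^{-j}+2^{2-j}$. Thus $\Delta(G)=0$.
\end{proof}

We call such a $G$ a \emph{representative} of~$\GG$. For $\Q\in\PP_\varphi(M)$, the
limit $\GG(\Q)=\lim_nn^{-1}\langle G_n,\Q\rangle$ exists and equals
$\langle G,\Q\rangle$.

\subsection{Entropy and topological pressure}

Let $H$ denote the Shannon entropy of a random variable with finitely many values.
The Kolmogorov--Sinai entropy of $\Q\in\PP_\varphi(M)$ is
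\begin{equation}\label{e:KS}
h_\varphi(\Q)=\sup_\xi\,\inf_{k\ge1}\frac1k
H(\xi,\xi\circ\varphi,\dots,\xi\circ\varphi^{k-1}),
\end{equation}
where $\xi$ runs over the finite-valued Borel functions on $(M,\Q)$. The pressure of
$\GG\in\cA(M)$ is the monotone limit
\begin{equation}\label{e:press}
\fp(\GG)=\lim_{\e\downarrow0}\limsup_{n\to\infty}\frac1n\log
\sup\Bigl\{\sum_{x\in E}\eee^{G_n(x)}:E\text{ is $(\e,n)$-separated}\Bigr\}.
\end{equation}
We write $\fp(V)=\fp(\{S_nV\})$, so that $\fp(\GG)=\fp(G)$ if $G$
represents~$\GG$. \emph{We assume throughout that $\htop=\fp(0)$ is finite.}

Two standard facts will be used~\cite[Theorems~8.1 and~9.10]{Wal82}: the map
$h_\varphi$ is affine on $\PP_\varphi(M)$, and the variational principle
$\fp(V)=\sup_{\Q\in\PP_\varphi(M)}(\langle V,\Q\rangle+h_\varphi(\Q))$ holds for
every $V\in C(M)$.

Set $h_\varphi=-\infty$ outside $\PP_\varphi(M)$, and let
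$\hb(\Q)=\inf_{O\ni\Q}\sup_Oh_\varphi$, with $O$ open, be its upper semicontinuous
envelope. It is finite exactly on $\PP_\varphi(M)$. It is concave, since its
hypograph is the closure of a convex set. For open $O\subset\PP(M)$ and $V\in C(M)$,
the continuity of $\Q\mapsto\langle V,\Q\rangle$ gives
\begin{equation}\label{e:env}
\sup_{\Q\in O}\bigl(\langle V,\Q\rangle+\hb(\Q)\bigr)
=\sup_{\Q\in O}\bigl(\langle V,\Q\rangle+h_\varphi(\Q)\bigr).
\end{equation}
Consequently,
\begin{equation}\label{e:dual}
\fp(V)=\sup_{\Q\in\PP(M)}\bigl(\langle V,\Q\rangle+\hb(\Q)\bigr),\qquad
\hb(\Q)=\inf_{V\in C(M)}\bigl(\fp(V)-\langle V,\Q\rangle\bigr).
\end{equation}
The second formula follows from the first by the Fenchel--Moreau
theorem~\cite[Lemma~4.5.8]{DZ98}: a convex lower semicontinuous function from a
locally convex Hausdorff space to $]-\infty,+\infty]$ equals its double Legendre
transform. We apply it to $-\hb$, extended by $+\infty$ to all finite signed
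measures with the weak-$*$ topology.

Condition (USCE) of~\cite{CJPS17} asks that $\htop<\infty$ and that $h_\varphi$ be
upper semicontinuous. Under that condition $\hb=h_\varphi$, and the bar may be
dropped everywhere below.

\subsection{Expansiveness}

For periodic orbits we need one more hypothesis.
\begin{description}
\item[(P)] {\itshape Each $M_n$ is finite, and
$\limsup_nn^{-1}\log\sum_{x\in M_n}\eee^{S_nV(x)}\le\fp(V)$ for all $V\in C(M)$.}
\end{description}
This follows from Condition (PAP) of~\cite{CJPS17}, which requires convergence to
the pressure. It also holds if $\varphi$ is expansive or forward expansive with
constant~$c$, because $M_n$ is then $(c,n)$-separated by periodicity. Such maps
satisfy (USCE) as well; see~\cite[Corollary~7.11.1 and Theorem~8.2]{Wal82}, whose
proofs cover both cases. The setting of the introduction thus satisfies all our
hypotheses.

\section{Periodic Orbits Fluctuation Principle}\label{s:per}

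\subsection{LDP for empirical measures}

Random variables $Y_n$ with values in a metric space obey the \emph{LDP} under
$\IP_n$, with a lower semicontinuous rate function $I\ge0$, if
\[
\liminf_{n\to\infty}\frac1n\log\IP_n\{Y_n\in O\}\ge-\inf_OI,\qquad
\limsup_{n\to\infty}\frac1n\log\IP_n\{Y_n\in F\}\le-\inf_FI
\]
for all open $O$ and closed~$F$. The rate function is \emph{good} if its sublevel
sets are compact. Given $\GG\in\cA(M)$, let
\begin{equation}\label{e:Pn}
\IP_n=Z_n^{-1}\sum_{x\in M_n}\eee^{G_n(x)}\delta_x,\qquad
Z_n=\sum_{x\in M_n}\eee^{G_n(x)}.
\end{equation}
Under (WPS) and (P), this is well defined for large~$n$.

\begin{theorem}\label{t:per}
Assume \textup{(S)}, \textup{(WPS)} and \textup{(P)}, and let $\GG\in\cA(M)$.
\begin{enumerate}[\upshape(1)]
\item Under $\IP_n$, the measures $\mu_n^x$ obey the LDP with the good convex rate
function
\begin{equation}\label{e:rate}
\I(\Q)=\begin{cases}\fp(\GG)-\GG(\Q)-\hb(\Q)&\text{if }\Q\in\PP_\varphi(M),\\
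+\infty&\text{otherwise.}\end{cases}
\end{equation}
\item Let $\VV=\{V_n\}\in\cA(M)$. Under $\IP_n$, the variables $n^{-1}V_n$ obey the
LDP with the good convex rate function
$I(s)=\inf\{\I(\Q):\Q\in\PP_\varphi(M),\ \VV(\Q)=s\}$. This function is the Legendre
transform of
\[
\alpha\mapsto\lim_{n\to\infty}\frac1n\log\langle\eee^{\alpha V_n},\IP_n\rangle
=\fp(\GG+\alpha\VV)-\fp(\GG).
\]
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{s:ldp}.

\subsection{Fluctuation Theorem and Fluctuation Relations}

The following condition covers both commutation and reversal.
\begin{description}
\item[(Sym)] {\itshape There is a continuous involution $\theta$ of~$M$ such that
either $\theta\circ\varphi\circ\theta=\varphi$, or $\varphi$ is a homeomorphism and
$\theta\circ\varphi\circ\theta=\varphi^{-1}$.}
\end{description}
Put $\theta_n=\theta$ in the first case and $\theta_n=\theta\circ\varphi^{n-1}$ in
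the second. The entropy production is $\sigma_n=G_n-G_n\circ\theta_n$. We write
$\widehat\Q=\Q\circ\theta$ and, for invariant~$\Q$,
$\ep(\Q)=\lim_nn^{-1}\langle\sigma_n,\Q\rangle$.

\begin{theorem}\label{t:FT}
Assume \textup{(Sym)} and the hypotheses of Theorem~\ref{t:per}. Under $\IP_n$, the
variables $n^{-1}\sigma_n$ obey the LDP with the good convex rate function
\[
I(s)=\inf\{\I(\Q):\Q\in\PP_\varphi(M),\ \ep(\Q)=s\},
\]
which is the Legendre transform of
$\alpha\mapsto\lim_nn^{-1}\log\langle\eee^{\alpha\sigma_n},\IP_n\rangle$. For
$\Q\in\PP_\varphi(M)$ and $s\in\R$,
\[
\I(\widehat\Q)=\I(\Q)+\ep(\Q),\qquad I(-s)=I(s)+s.
\]
If $\Q$ is not invariant, then $\I(\widehat\Q)=\I(\Q)=+\infty$.
\end{theorem}

\begin{proof}
Let $G$ represent $\GG$, and let $\sigma=G-G\circ\theta$. In both cases
$(S_nG)\circ\theta_n=S_n(G\circ\theta)$, so $\|\sigma_n-S_n\sigma\|_\infty=o(n)$.
Hence $\{\sigma_n\}\in\cA(M)$ and $\ep(\Q)=\langle\sigma,\Q\rangle$, and the first
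assertion is Theorem~\ref{t:per}\,(2).

The map $\theta$ conjugates $\varphi$ to $\varphi^{\pm1}$, and entropy is unchanged
by conjugation and inversion~\cite[Theorems~4.11 and~4.13]{Wal82}. So the
homeomorphism $\Q\mapsto\widehat\Q$ preserves $\PP_\varphi(M)$ and $h_\varphi$, and
therefore also~$\hb$. For invariant $\Q$, formula~\eqref{e:rate} now gives
$\I(\widehat\Q)-\I(\Q)=\langle G,\Q\rangle-\langle G,\widehat\Q\rangle=\ep(\Q)$.
Since $\ep(\widehat\Q)=-\ep(\Q)$, we get
$I(-s)=\inf\{\I(\widehat\Q):\ep(\Q)=s\}=I(s)+s$.
\end{proof}

When $G_n=S_nG$ we have $\sigma_n=S_n\sigma$, so Theorems~\ref{t:per}
and~\ref{t:FT} contain Theorem~A.

\section{Weak Gibbs measures}\label{s:gibbs}

\begin{definition}
A measure $\IP\in\PP(M)$, invariant or not, is \emph{weak Gibbs} for $\GG\in\cA(M)$
if there are numbers $K_n(\delta)\ge1$, with $\log K_n(\delta)$ negligible, such that
for all $x\in M$, $n\ge1$ and $\delta>0$,
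\begin{equation}\label{e:wg}
K_n(\delta)^{-1}\eee^{G_n(x)}\le\eee^{n\fp(\GG)}\,\IP\bigl(B_n(x,\delta)\bigr)
\le K_n(\delta)\,\eee^{G_n(x)}.
\end{equation}
\end{definition}

The general form of Theorem~B reads as follows.

\begin{theorem}\label{t:gibbs}
Assume \textup{(S)}, and let $\IP$ be weak Gibbs for $\GG\in\cA(M)$. Then Parts
\textup{(1)} and \textup{(2)} of Theorem~\ref{t:per} hold for the constant sequence
$\IP_n=\IP$. Under \textup{(Sym)}, so do all the assertions of Theorem~\ref{t:FT}.
\end{theorem}

The first statement is proved in the next section. It implies the second, because
the proof of Theorem~\ref{t:FT} involves the measures $\IP_n$ only through Parts~(1)
and~(2).

\section{Large deviation principles}\label{s:ldp}

\subsection{Main result and applications}

We work with unnormalized measures. The asymptotics of the normalizing constant
then comes out of the proof, and need not be checked in the applications.

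\begin{theorem}\label{t:main}
Assume \textup{(S)}. Let $\GG\in\cA(M)$ have representative~$G$, and let $\nu_n$ be
finite Borel measures on~$M$ with the following properties.
\begin{description}
\item[(C1)] $\limsup_nn^{-1}\log\langle\eee^{S_nV},\nu_n\rangle\le\fp(G+V)$ for all
$V\in C(M)$.
\item[(C2)] There are integers $0\le m_\delta(n)<n$ and numbers $K_n(\delta)\ge1$,
with $m_\delta(n)+\log K_n(\delta)$ negligible, such that for all small $\delta>0$
and $n\ge n_0(\delta)$, every ball $B=B_{n-m_\delta(n)}(x,\delta)$ satisfies
\[
\nu_n(B)\ge K_n(\delta)^{-1}\inf_{y\in B}\eee^{G_n(y)}.
\]
\end{description}
Then Parts \textup{(1)} and \textup{(2)} of Theorem~\ref{t:per} hold for
$\IP_n=\nu_n/\nu_n(M)$.
\end{theorem}

Theorem~5.2 of~\cite{CJPS17} is recovered by taking $\nu_n=\eee^{n\fp(\GG)}\IP_n$.

\begin{proof}[Proof of Theorem~\ref{t:per}]
Take $\nu_n=\sum_{x\in M_n}\eee^{G_n(x)}\delta_x$. Then (P) and Lemma~\ref{l:add}
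give (C1), and (WPS) gives (C2) with $K_n(\delta)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gibbs}]
Take $\nu_n=\eee^{n\fp(\GG)}\IP$. The first inequality in~\eqref{e:wg} gives (C2)
with $m_\delta(n)=0$. Let $V\in C(M)$ have modulus of continuity~$\omega$, and let
$E$ be a maximal $(\delta,n)$-separated subset of~$M$. The balls $B_n(x,\delta)$,
$x\in E$, cover~$M$, so the second inequality gives
\[
\langle\eee^{S_nV},\nu_n\rangle\le K_n(\delta)\,\eee^{n\omega(\delta)}
\sum_{x\in E}\eee^{G_n(x)+S_nV(x)}.
\]
Letting $n\to\infty$ and then $\delta\downarrow0$, we obtain (C1)
from~\eqref{e:press}.
\end{proof}

\subsection{Counting orbits by independent sampling}\label{s:count}

In this subsection $\Q$ is any element of $\PP_\varphi(M)$. We first show that
rounding an orbit segment loses little entropy.

\begin{lemma}\label{l:round}
For every $h<h_\varphi(\Q)$ there is $\e_0>0$ with the following property. If
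$k\ge1$ and $\pi:M\to M$ is a finite-valued Borel map with $d_k(x,\pi(x))<\e_0$ for
$\Q$-almost every~$x$, then $H(\pi)\ge kh$ under~$\Q$.
\end{lemma}

\begin{proof}
By~\eqref{e:KS}, there are $\eta>0$ and a finite-valued Borel function $\xi$ such
that $H(\xi,\dots,\xi\circ\varphi^{k-1})\ge k(h+\eta)$ for all~$k$. We may take its
values in a cyclic group $\Z/p\Z$. By continuity of the Shannon entropy, there is
$\gamma>0$ such that any $\Z/p\Z$-valued variable vanishing with probability at least
$1-\gamma$ has entropy at most~$\eta$.

Choose compact sets $C_a\subset\xi^{-1}(a)$ whose union $C$ has $\Q(C)\ge1-\gamma$.
Choose $\e_0$ so that their open $\e_0$-neighborhoods are disjoint. Let $g=a$ on the
neighborhood of~$C_a$, and $g=0$ outside these neighborhoods. For $0\le i<k$, the
error
\[
\zeta_i=\xi\circ\varphi^i-g\circ\varphi^i\circ\pi
\]
vanishes almost everywhere on $\varphi^{-i}(C)$. This set has measure $\Q(C)$, so
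$H(\zeta_i)\le\eta$. Since $\pi$ and $\zeta_i$ together determine
$\xi\circ\varphi^i$,
\[
k(h+\eta)\le H(\pi,\zeta_0,\dots,\zeta_{k-1})\le H(\pi)+k\eta.\qedhere
\]
\end{proof}

\begin{proposition}\label{p:count}
Assume \textup{(S)}, and let $h<h_\varphi(\Q)$ and $r>0$. There is $\e>0$ such that,
for all large~$n$, the set $\{y\in M:\rho(\mu_n^y,\Q)<r\}$ contains an
$(\e,n)$-separated set with at least $\eee^{nh}$ points.
\end{proposition}

\begin{proof}
Fix $h'\in\,]h,h_\varphi(\Q)[$, let $\e_0$ be given by Lemma~\ref{l:round} for~$h'$,
and put $\e=\min(\e_0/3,r/6)$. Fix $k$ so large that $\ell=k+N(\e)$ satisfies
\[
k/\ell>1-\e,\qquad kh'/\ell>h.
\]
From now on only $n$ varies. The number of blocks is $b=\lfloor n/\ell\rfloor$.

\emph{Rounding.} The set $X=\bigcap_{i\ge0}\varphi^i(M)$ has full $\Q$-measure, by
invariance. Let $E$ be a maximal $(3\e,k)$-separated subset of~$X$, listed in some
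order. For $x\in X$, let $\pi(x)$ be the first point of~$E$ with
$d_k(x,\pi(x))<3\e$, and let $\pi$ take a constant value in~$E$ outside~$X$. By
Lemma~\ref{l:round}, $H(\pi)\ge kh'$.

\emph{Gluing.} Let $w=(w_0,\dots,w_{b-1})\in E^b$. Since $E\subset X$, we can write
$w_j=\varphi^{j\ell}(z_j)$. Condition (S), applied to the intervals
$\Lambda_j=\{j\ell,\dots,j\ell+k-1\}$, gives a point $y_w$ with
\[
d_k\bigl(\varphi^{j\ell}(y_w),w_j\bigr)<\e\qquad\text{for }0\le j<b.
\]
As $E$ is $(3\e,k)$-separated, $d_n(y_w,y_{w'})>\e$ whenever $w\ne w'$. It remains
to show that
\[
T_n=\{w\in E^b:\rho(\mu_n^{y_w},\Q)<r\}
\]
has at least $\eee^{nh}$ elements.

\emph{Sampling.} Let $x_0,x_1,\dots$ be independent random points with law~$\Q$,
and set
\[
W=\bigl(\pi(x_0),\dots,\pi(x_{b-1})\bigr),\qquad
\lambda_b=\frac1b\sum_{j=0}^{b-1}\mu_k^{x_j}.
\]
Almost surely $d_k(\varphi^{j\ell}(y_W),x_j)<4\e$ for all $j<b$. Hence,
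by~\eqref{e:match} with $J=\bigcup_j\Lambda_j$, for large~$n$,
\[
\rho(\mu_n^{y_W},\lambda_b)\le4\e+1-bk/n<5\e.
\]
For $f\in C(M)$, the variables $\langle f,\mu_k^{x_j}\rangle$ are bounded,
independent and identically distributed. Their mean is $\langle f,\Q\rangle$, because
$\Q$ is invariant. Every neighborhood of~$\Q$ contains one defined by finitely many
such~$f$, so the weak law of large numbers shows that $\rho(\lambda_b,\Q)<\e$ with
probability tending to~$1$. Thus $q_n=\mathrm{Prob}\{W\notin T_n\}\to0$.

By independence, $H(W)=bH(\pi)\ge bkh'$. On the other hand, conditioning on whether
or not $W\in T_n$ gives
\begin{equation}\label{e:fano}
H(W)\le\log2+\log|T_n|+q_n\log|E^b|.
\end{equation}
The last term is $o(n)$. Therefore
$\liminf_nn^{-1}\log|T_n|\ge kh'/\ell>h$.
\end{proof}

\subsection{Proof of the LDP for empirical measures}

We now prove Part~(1) in Theorem~\ref{t:main}. Put
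$\Psi(\Q)=\langle G,\Q\rangle+\hb(\Q)$. Then $\I=\fp(G)-\Psi$, which is convex and
lower semicontinuous on the compact space $\PP(M)$. By~\eqref{e:dual},
\begin{equation}\label{e:psi}
\sup_{\PP(M)}\Psi=\fp(G),\qquad
\Psi(\Q)=\inf_{V\in C(M)}\bigl(\fp(G+V)-\langle V,\Q\rangle\bigr).
\end{equation}

\paragraph{Step 1: upper bound.}
Let $F\subset\PP(M)$ be closed and let $a>\sup_F\Psi$. By~\eqref{e:psi}, the open
sets $O_V=\{\Q:\fp(G+V)-\langle V,\Q\rangle<a\}$ cover~$F$, so finitely many of them
do. For each of these, Chebyshev's inequality and (C1) give
\[
\nu_n\{x:\mu_n^x\in O_V\}\le\eee^{n(a-\fp(G+V))}\langle\eee^{S_nV},\nu_n\rangle
\le\eee^{na+o(n)}.
\]
Hence
\begin{equation}\label{e:up}
\limsup_{n\to\infty}\frac1n\log\nu_n\{x:\mu_n^x\in F\}\le\sup_F\Psi.
\end{equation}

\paragraph{Step 2: lower bound.}
Let $O\subset\PP(M)$ be open, $\Q\in O\cap\PP_\varphi(M)$ and $0<\eta<1$. Choose
$r\in\,]0,\eta]$ so that
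\begin{equation}\label{e:nbhd}
\rho(\Q',\Q)<3r\quad\Longrightarrow\quad
\Q'\in O\ \text{ and }\ \langle G,\Q'\rangle>\langle G,\Q\rangle-\eta.
\end{equation}
Let $\e$ be given by Proposition~\ref{p:count} for this $r$ and
$h=h_\varphi(\Q)-\eta$. Fix $\delta<\min(\e/2,r)$ so small that (C2) applies and
$m_\delta(n)+\log K_n(\delta)\le rn$ for large~$n$. Put $n'=n-m_\delta(n)$, so that
$(1-\eta)n\le n'\le n$.

For large $n$, the proposition provides at least $\eee^{n'h}$ points $x$ with
$\rho(\mu_{n'}^x,\Q)<r$ whose balls $B_{n'}(x,\delta)$ are disjoint. If $y$ lies in
such a ball, then $\rho(\mu_n^y,\mu_{n'}^x)\le\delta+r<2r$ by~\eqref{e:match}.
So~\eqref{e:nbhd} gives $\mu_n^y\in O$ and
$G_n(y)\ge n(\langle G,\Q\rangle-\eta)-o(n)$, uniformly in~$y$. Summing (C2) over
these balls, we find
\[
\liminf_{n\to\infty}\frac1n\log\nu_n\{y:\mu_n^y\in O\}
\ge(1-\eta)h_\varphi(\Q)+\langle G,\Q\rangle-3\eta.
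\]
Let $\eta\downarrow0$ and take the supremum over~$\Q$. In view of~\eqref{e:env},
\begin{equation}\label{e:low}
\liminf_{n\to\infty}\frac1n\log\nu_n\{y:\mu_n^y\in O\}\ge\sup_O\Psi.
\end{equation}

\paragraph{Step 3: normalization.}
With $F=O=\PP(M)$, the two bounds give $n^{-1}\log\nu_n(M)\to\fp(G)$. Subtracting
this limit from~\eqref{e:up} and~\eqref{e:low} yields the LDP under $\IP_n$ with rate
function $\fp(G)-\Psi=\I$.\qed

\subsection{Proof of the LDP for asymptotically additive sequences}

Part~(2) follows from three standard facts~\cite[Theorems~4.2.1, 4.2.13
and~4.3.1]{DZ98}. Suppose that $Y_n$ obeys the LDP with a good rate function~$\I$, and
that $f$ is real-valued, bounded and continuous. Then $f(Y_n)$ obeys the LDP with
the good rate function $s\mapsto\inf_{f=s}\I$. So does any sequence whose difference
from $f(Y_n)$ tends to zero uniformly. Finally,
$n^{-1}\log\langle\eee^{nf(Y_n)},\IP_n\rangle\to\sup(f-\I)$.

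Let $V$ represent $\VV$. Then $n^{-1}V_n(x)-\langle V,\mu_n^x\rangle\to0$ uniformly,
and $\langle V,\Q\rangle=\VV(\Q)$ wherever $\I$ is finite. The first two facts give
the LDP for $n^{-1}V_n$ with the good rate function~$I$, which is convex because
$\I$ is. The third fact and~\eqref{e:dual} give
\[
\lim_{n\to\infty}\frac1n\log\langle\eee^{\alpha V_n},\IP_n\rangle
=\sup_{\Q}\bigl(\alpha\langle V,\Q\rangle-\I(\Q)\bigr)
=\fp(\GG+\alpha\VV)-\fp(\GG).
\]
The middle expression equals $\sup_s(\alpha s-I(s))$, so its Legendre transform
is~$I$ by the Fenchel--Moreau theorem. This proves Theorem~\ref{t:main}, and with
it Theorems~A and~B.\qed

\begin{remark}
It is observed in~\cite{CJPS17} that (S) may be replaced by the assumption that
every invariant measure is a limit of ergodic ones, both weakly and in entropy. The
present proof covers this variant too, with the help of the ergodic theorem.

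Indeed, for ergodic $\Q$, Proposition~\ref{p:count} holds without (S). With $h'$
and $\e$ as in its proof, let $W=\pi(x)$ be the rounding of a single $\Q$-distributed
point $x$ to a maximal $(\e,n)$-separated set $E_n\subset M$. Then $H(W)\ge nh'$ by
Lemma~\ref{l:round}, and $\log|E_n|=O(n)$ by compactness. By the ergodic theorem
and~\eqref{e:match}, $W$ belongs to $T_n=\{y\in E_n:\rho(\mu_n^y,\Q)<r\}$ with
probability tending to~$1$. Inequality~\eqref{e:fano}, with $E_n$ in place of~$E^b$,
gives $|T_n|\ge\eee^{nh}$ for large~$n$. Step~2 thus applies to every ergodic
$\Q\in O$, and under the stated assumption these measures suffice to approach the
supremum in~\eqref{e:env}.
\end{remark}

\end{document}
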